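\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\sh}{\mathsf h}
\newcommand{\kGL}{k_{\rm GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{\sc The Exact Stability Threshold\\ of Warped Black Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a warped black string is stable against all linear modes, in
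dilaton gravity with an arbitrary potential and in any dimension $D\geq5$. The
main step is an analytic proof that a massive spin-2 field on a Schwarzschild
black hole has no growing mode with nonzero angular momentum, and has a growing
spherical mode exactly below the Gregory--Laflamme mass. For a monotonic dilaton
and stabilizing brane potentials, large black strings are stable if and only if
the logarithmic derivative of the warp factor stays away from zero at every end
of the extra dimension that lies at infinite conformal distance. If the conformal
length $L$ is finite, every string of radius at least $\sqrt{D-4}\,L/\pi$ is
stable, whatever the bulk potential.
\end{abstract}

\tableofcontents

\section{Introduction}

A black string is a black hole extended along one extra direction of space. In
flat space it suffers from the Gregory--Laflamme (GL) instability \cite{GL}, and
so does its counterpart in AdS \cite{Gregory}. Fichet, Meg\'ias, Quir\'os and
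Yamanaki \cite{FMQY} recently found that warping can remove the instability. They
considered a family $\cM_\nu$ of five-dimensional backgrounds with an exponential
dilaton potential, and compared the graviton spectrum with the numerically known
band of unstable GL masses. They concluded that large strings are stable if they
end on a timelike boundary, and also in the linear dilaton background.

Does avoiding the GL band really make a string stable? The band describes one
perturbation, the spherical mode of a massive graviton. Stability also requires
control of all the higher multipoles, and of the coupled fluctuations of the
dilaton and the brane.

The higher multipoles are the hard part, even without warping. Their stability
is widely accepted, but we know of no analytic proof. Kudoh \cite{Kudoh} settled
the tensor and vector harmonics. The scalar (even-parity) harmonics obey coupled
equations, for which the evidence comes from limiting cases and numerics
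\cite{Kudoh,BCP}. The recent four-dimensional study \cite{GRR} proves odd-parity
stability and treats the even multipoles in the eikonal limit. The canonical
energy of Hollands and Wald \cite{HW} gives a general criterion, and Prabhu and
Wald \cite{PW} proved that its kinetic part is positive, leaving the sign of the
potential part open. In the spherical sector, Collingbourne \cite{Coll} proved
that the five-dimensional string of radius $r_h$ has a growing mode for
wavenumbers $0.3\le mr_h\le0.8$, together with some stability results. The
numerical band is $0<mr_h\lesssim0.876$.

In this work we solve the mode problem in all sectors, without numerical input.
We obtain three results.
\begin{enumerate}
\item[(i)] In every dimension, a massive spin-2 field on a Schwarzschild black
hole has a growing mode if and only if $mr_h<\kGL$, and every such mode is
spherical (Theorem~\ref{th:GL}).
\item[(ii)] For any dilaton potential, the warped string is stable against all
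metric, dilaton and brane modes if and only if $m_gr_h\geq\kGL$, where $m_g$ is
the graviton mass gap (Theorem~\ref{th:main}).
\item[(iii)] A single condition on the warp factor is necessary and sufficient
for stable strings to exist. It contains both mechanisms found in \cite{FMQY}.
\end{enumerate}

The proof of (i) builds on Reall's identification \cite{Reall} of the GL
threshold with the Euclidean negative mode of Gross, Perry and Yaffe \cite{GPY}.
That identification concerns static modes and does not by itself exclude growing
ones. We turn it into an inequality, which bounds the potential energy of
\cite{HW,PW} from below by the Euclidean Lichnerowicz operator. We then prove
that this operator is nonnegative on nonspherical static tensors, because the
Hessians of harmonic functions serve as explicit ground states.

The paper is organized as follows. Section~\ref{se:bg} describes the
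backgrounds. Section~\ref{se:GL} solves the GL problem. Section~\ref{se:fluct}
reduces the fluctuations of the warped string to that problem.
Section~\ref{se:res} states and discusses the stability results, and
section~\ref{se:con} concludes.

\subsubsection*{Conventions}

The signature is mostly plus, and $D=d+1=n+3$ with $n\geq2$. Capital indices
$M,N$ are $D$-dimensional and Greek indices are $d$-dimensional. A prime means
$\partial_r$ in section~\ref{se:GL} and $\partial_z$ elsewhere. A bar denotes
complex conjugation. On a Ricci-flat space,
$\Delta_Lh_{\mu\nu}=-\nabla^2h_{\mu\nu}-2R_{\mu\rho\nu\sigma}h^{\rho\sigma}$.
Auxiliary symbols are local to the subsection that defines them.

\section{Dilaton Backgrounds and Their Black Strings}\label{se:bg}

\subsection{Field Equations and Branes}

We use the reduced dilaton and potential of \cite{FMQY}. The bulk equations are
\be
R_{MN}=(d-1)\,\partial_M\phi\,\partial_N\phi+2V(\phi)\,g_{MN}\,,\qquad
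\nabla^M\nabla_M\phi=V_\phi\,,
\ee
with $V$ any smooth function. Consider
\be
ds^2=a(z)^2\left(g_{\mu\nu}dx^\mu dx^\nu+dz^2\right),\qquad \phi=\phi(z)\,,
\qquad z\in I\,,
\ee
where $I$ is an interval of length $L\leq\infty$. For any Ricci-flat
$g_{\mu\nu}$, and with $\cH=a'/a$, the field equations become
\be\label{bg}
\cH^2-\cH'=\phi'^2\,,\qquad d\,\cH^2=\phi'^2-2a^2V\,.
\ee
We assume that $\phi'$ does not vanish. Then $\cH/a$ is a function
$\mathcal W(\phi)$, and $\mathcal W_\phi=-\phi'/a$.

Each end of $I$ is either \emph{open} (for instance a singularity, a conformal
boundary, or $z=\pm\infty$) or is an end-of-the-world brane at a regular point.
There may be zero, one or two branes. A brane with reduced tension
$\mathcal T(\phi)$ imposes
\be\label{junction}
K^\mu{}_\nu=\mathcal T\,\delta^\mu_\nu\,,\qquad
n^M\partial_M\phi=-\mathcal T_\phi\,,
\ee
where $n^M$ is the outward normal. In the background it equals
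$\varepsilon\,a^{-1}\partial_z$ with $\varepsilon=\pm1$, and \eqref{junction}
says that $U=\mathcal T-\varepsilon\mathcal W$ obeys $U=U_\phi=0$ on the brane.
We assume
\be\label{Upp}
U_{\phi\phi}\geq0\qquad\text{on each brane.}
\ee
This is the usual stabilization condition of the background without a black hole
\cite{FMQ}, with the marginal case included.

\subsection{The $\cM_\nu$ Family}

The backgrounds of \cite{FMQY} have $V\propto e^{2\nu\phi}$ with
$0\le\nu<\sqrt d$, and one brane at $z=z_b$. For $\nu\neq1$ one has
$a\propto z^{1/(\nu^2-1)}$. The interval is $(0,z_b]$ for $\cM^+_{\nu<1}$ and
$\cM^-_{\nu>1}$, and $[z_b,\infty)$ for $\cM^-_{\nu<1}$ and $\cM^+_{\nu>1}$. For
the linear dilaton, $\nu=1$, $\cH$ is constant and $I$ is a half-line. The AdS
case $\nu=0$ has $\phi'=0$ and is treated at the end of section~\ref{se:fluct}.

\subsection{The Black String and Growing Modes}\label{se:modes}

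The black string is obtained by choosing
\be
g_{\mu\nu}dx^\mu dx^\nu=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2\,,\qquad
f=1-x\,,\qquad x=\Big(\frac{r_h}{r}\Big)^{n-1}.
\ee
Let $dr_*=dr/f$ and $v=t+r_*$. We call a tensor field on $r>r_h$ a
\emph{growing mode} if it has three properties.
\begin{itemize}
\item It is proportional to $e^{\Omega t}$, with $\Omega$ complex and
$\re\Omega>0$.
\item It is smooth up to the future horizon in the ingoing coordinates $(v,r)$.
\item Its Cartesian components and all their derivatives are square integrable on
$\{t=0,\ r>2r_h\}$.
\end{itemize}
As in \cite{FMQY}, stability means mode stability: every growing mode is pure
gauge.

\section{The Gregory--Laflamme Problem}\label{se:GL}

In this section we set $r_h=1$ and study
\be\label{FP}
(\Delta_L+m^2)h_{\mu\nu}=0\,,\qquad \nabla^\mu h_{\mu\nu}=0\,,\qquad
h^\mu{}_\mu=0\,,\qquad m>0\,.
\ee
We write $N=\sqrt f$, $\kappa=(n-1)/2$ and $\sigma=2nf+rf'=n-1+(n+1)f$. Note
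that $r^nf'$ is constant.

Kol and Sorkin \cite{KS} showed that the static spherical perturbations are
governed by
\be
\cS=-\frac1{r^n}\,\partial_r\,r^nf\,\partial_r-2(n^2-1)\frac{f'^2}{\sigma^2}\,.
\ee
We define $-\kGL^2$ as the infimum of
$\langle u,\cS u\rangle/\langle u,u\rangle$ in $L^2(r^ndr)$ over
$u\in C_c^\infty(1,\infty)$. Since $f(1)=0$, a logarithmic cutoff shows that the
form domain also contains functions with $u(1)\neq0$.

\begin{theorem}\label{th:GL}
For every $d\geq4$, equation \eqref{FP} has a nonzero growing mode if and only if
$m<\kGL$. Every such mode is spherically symmetric and has real $\Omega$.
Moreover $0<\kGL^2\leq d-3$.
\end{theorem}

Projection onto a spherical harmonic preserves growing modes, so we treat one
harmonic at a time. The spherical one is handled in section~\ref{se:s} and all
the others in sections~\ref{se:eucl} and~\ref{se:high}.

\subsection{The Spherical Sector}\label{se:s}

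\subsubsection*{Bounds on the threshold}

Direct substitution gives
\be
\cS u_0=0\,,\quad u_0=\frac{n-1-(n+1)f}{\sigma}\,;\qquad\quad
\cS u_1=-\frac{n-x}{r^2}\,u_1\,,\quad u_1=\frac1{r^n\sigma}\,.
\ee
The function $u_0$ has a simple zero. Setting it to zero beyond that point gives
a function of zero energy that is not a solution, hence not a minimizer. So
$\kGL^2>0$. (For other proofs that a Euclidean negative mode exists, see
\cite{OD}.) The function $(n-x)/r^2$ has derivative $-\sigma/r^3$, so it is at
most $n-1$. Thus $u_1$ is a positive supersolution of $\cS+n-1$, which gives
$\kGL^2\leq n-1$.

\subsubsection*{Master equation}

Master equations for this sector are known \cite{HM,BCP,Coll}. We derive one in
a form that can be compared with $\cS$. Omitting the factor $e^{\Omega t}$, write
\be
h^t{}_t=X\,,\quad h^r{}_r=Y\,,\quad h^a{}_b=Z\delta^a_b\,,\quad
h^r{}_t=\Omega J\,,\qquad \chi=J-rZ\,.
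\ee
Let $C_\nu=\nabla^\mu h_{\mu\nu}$ and
$\cE_{\mu\nu}=\delta G_{\mu\nu}+\frac12m^2h_{\mu\nu}$. For traceless $h$, the
Bianchi identity shows that \eqref{FP} is equivalent to $\cE_{\mu\nu}=0$. The
conditions $C_t=0$ and $h^\mu{}_\mu=0$ give
\be\label{XY}
X=-J'-nJ/r\,,\qquad Y=J'+n\chi/r\,.
\ee
In terms of the perturbed Misner--Sharp mass
$M=r^{n-1}\left[fY-f(rZ)'+\frac12rf'Z\right]$ we have
\begin{align}
\delta G^t{}_t&=-\frac{nM'}{2r^n}\,,\qquad
\delta G^r{}_t=\frac{n\Omega M}{2r^n}\,,\nonumber\\
\frac{2r}n\,\delta G^r{}_r&=\frac{\Omega^2}f(2J-rZ)+fX'
+\frac{f'}2\left[(rZ)'+nZ-2Y\right]-(n-1)\frac M{r^n}\,,\\
fC_r&=-\frac{\Omega^2}fJ+fY'+\frac{f'}2(Y-X)+\frac{nf}r(Y-Z)\,.\nonumber
\end{align}
Put $\Lambda=f'/2+m^2r/n>0$. The equation $\cE^r{}_t=0$ reads
\be\label{A}
\Lambda J=\tfrac12f'\chi-f\left(\chi'+n\chi/r\right),
\ee
and it implies $\cE^t{}_t=0$. Using \eqref{XY} and \eqref{A},
\be\label{B}
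fC_r+\frac{2r}n\cE^r{}_r=\Big(\frac{\Omega^2}f+m^2\Big)\chi+\Lambda J'-\Lambda'J
-\frac{f'}2\Big(\chi'+\frac{n\chi}r\Big)\,.
\ee
With $\varphi=r^n\chi$ and $\varpi=1/(r^n\Lambda^2)$, the vanishing of \eqref{B}
becomes
\be\label{master}
-(\varpi f\varphi')'+\left[m^2\varpi+\tfrac12(\varpi f')'\right]\varphi
=-\Omega^2\frac\varpi f\,\varphi\,.
\ee

Conversely, a solution of \eqref{master} defines $h$ through \eqref{XY} and
\eqref{A}. Let $E=\cE^r{}_r$ and $\cE^a{}_b=\tilde E\delta^a_b$, so that
$fC_r=-2rE/n$. The identities $\cE^\mu{}_\mu=-\frac n2\nabla^\mu C_\mu$ and
$\nabla^\mu\cE_{\mu r}=\frac12m^2C_r$ give
\be
E'+\frac nr(E-\tilde E)=0\,,\qquad E'+\frac nr(E-\tilde E)+\frac\Lambda fE=0\,.
\ee
Hence $E=\tilde E=0$, and $h$ solves \eqref{FP}.

For $\sqrt\varpi\,\varphi$ as a function of $r_*$, \eqref{master} is a
Schr\"odinger equation with energy $-\Omega^2$. Its potential is bounded, and
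tends to $0$ at the horizon and to $m^2$ at infinity. Since $Z$ and $h^r{}_t$ are
regular scalars, a nonzero growing mode gives an $L^2$ eigenfunction. So
$\Omega$ is real.

In the other direction, take an eigenfunction with $\Omega>0$. It decays
exponentially at infinity. By the Frobenius method, $\chi$, $J$ and $Z$ equal
$e^{\Omega r_*}$ times functions analytic at $r=1$. The same then holds for
$J'-\Omega J/f$, and so for the ingoing components $h_{vv}=-fX$,
$h_{vr}=X+\Omega J/f$ and $fh_{rr}=Y-X-2\Omega J/f$. In ingoing coordinates,
transversality reads
\be
(\Omega+f'/2)\,h_{rr}=nZ/r-r^{-n}\partial_r\left[r^n(h_{vr}+fh_{rr})\right],
\ee
so $h_{rr}$ is regular too. Thus $h$ is a growing mode.

It follows that a spherical growing mode exists exactly when the quadratic form
of the left side of \eqref{master} takes a negative value. With $\varphi=N\psi$,
that form is
\be
Q[\psi]=\int_1^\infty dr\,\varpi\left(f^2\psi'^2+\Xi\,\psi^2\right),\qquad
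\Xi=m^2f-\tfrac14f'^2\,.
\ee

\subsubsection*{The unstable band}

The function $\beta=r^n\Lambda/\sigma>0$ obeys $\varpi\beta^2=r^n/\sigma^2$ and
$\beta'=2(n+1)\varpi\beta^2\,\Xi$. For real $\psi\in C_c^\infty(1,\infty)$,
define $\eta$ by $\psi'=\beta\eta'$ and $\eta(\infty)=0$. Then
$[(\psi-\beta\eta)^2/\beta]'=\beta'(\eta^2-\psi^2/\beta^2)$, and therefore
\be\label{Qid}
Q[\psi]=\int_1^\infty dr\,\frac{r^n}{\sigma^2}
\left(f^2\eta'^2+\Xi\,\eta^2\right)+\frac{\beta\eta^2}{2(n+1)}\bigg|_{r=1}.
\ee
After one integration by parts, the integral equals
$\langle u,(\cS+m^2)u\rangle$ with $u=N\eta/\sigma$. Hence $Q\geq0$ for
$m\geq\kGL$.

Now let $m<\kGL$. Then $(\cS+m^2)u=0$ has no positive solution on $(1,\infty)$.
Take the solution that is positive and exponentially decaying at large $r$, and
let $r_0>1$ be its last zero. Put
\be
\eta=\frac{\sigma u}N\,,\qquad \Pi=\frac{r^nf^2}{\sigma^2}\,\eta'\,,\qquad
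\psi=\beta\eta-2(n+1)\Pi\,.
\ee
The equation for $u$ is $2(n+1)\Pi'=\beta'\eta$. It gives $\psi'=\beta\eta'$ and
$(\varpi f^2\psi')'=(\Pi/\beta)'=\varpi\,\Xi\,\psi$. So $\psi$ is a decaying
solution of the Euler--Lagrange equation of $Q$. It is negative at $r_0$ and
positive at the maximum of $\eta$ on $(r_0,\infty)$, so it has a simple zero
$r_1$. Setting $\psi$ to zero for $r<r_1$ gives a function with $Q=0$ that is not
a minimizer. Hence $Q$ takes negative values. This proves the spherical part of
Theorem~\ref{th:GL}.

\subsection{The Euclidean Operator}\label{se:eucl}

Consider the smooth Euclidean black hole $f\,d\tau^2+dr^2/f+r^2d\Omega_n^2$. We
call a tensor \emph{static} if it is invariant under translations and reflection
of $\tau$. We denote by $H^1$ the tensors that are square integrable together
with their covariant derivative.

\begin{lemma}
If $h\in H^1$ is symmetric, static and has no spherically symmetric part, then
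\be\label{Lform}
\int\left(|\nabla h|^2-2R^{\mu\rho\nu\sigma}\bar h_{\mu\nu}h_{\rho\sigma}\right)
\geq0\,.
\ee
\end{lemma}

\begin{proof}
We may take $h$ real. The bolt $r=1$ has codimension two, so by density we may
take $h$ compactly supported in $r>1$. The trace decouples and contributes only
its gradient energy, so we take $h$ traceless.

In an orthonormal frame along $(\tau,r,S^n)$, write $h_{00}=X$, $h_{11}=Y$,
$h_{1a}=w_a$ and $h_{ab}=Z\delta_{ab}+t_{ab}$ with $t$ traceless. Let $\hat D$ be
the derivative on the unit sphere. Apart from $\nabla_1h=Nh'$, the nonzero
derivatives are
\begin{gather}
\nabla_0h_{01}=N'(Y-X)\,,\quad \nabla_0h_{0a}=N'w_a\,,\quad
r\nabla_ch_{00}=\hat D_cX\,,\quad r\nabla_ch_{11}=\hat D_cY-2Nw_c\,,\nonumber\\
r\nabla_ch_{1a}=\hat D_cw_a+N(Y\delta_{ca}-h_{ca})\,,\qquad
r\nabla_ch_{ab}=\hat D_ch_{ab}+2N\delta_{c(a}w_{b)}\,.
\end{gather}
In units of $x/r^2$, the sectional curvatures are $n(n-1)/2$ in the $01$ plane,
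$-(n-1)/2$ in the $0a$ and $1a$ planes, and $1$ in the $ab$ planes. After
integrating by parts on the sphere, the integrand of \eqref{Lform} is
$f|h'|^2+\mathcal P/r^2$. With $A=r^2N'^2$,
\begin{align}
\mathcal P={}&|\hat DX|^2+|\hat DY|^2+n|\hat DZ|^2+2|\hat Dw|^2+|\hat Dt|^2
+2|t|^2\nonumber\\
&+2A(X-Y)^2+2nf(Y-Z)^2-2n(n-1)x(X-Z)(Y-Z)\nonumber\\
&+2\left[(n+3)f+A-(n-1)x\right]|w|^2
+8N\left[(Y-Z)\hat D^aw_a-t^{ab}\hat D_aw_b\right].
\end{align}
We use the standard harmonics on $S^n$ \cite{KI}, normalized in $L^2$, and set
$\lambda=\ell(\ell+n-1)\geq n$.

\emph{Tensor type.} Only $t$ is present, and $\mathcal P\geq0$.

\emph{Vector type.} Let $w$ and $t$ have amplitudes $W$ and $T$, with $T$ absent
for $\ell=1$. The eigenvalues of $-\hat D^2$ on them are $\lambda-1$ and
$\lambda-n-2$. The integral of $\mathcal P$ over the sphere is
\be
\left(\sqrt{\lambda-n}\,T-\sqrt8\,NW\right)^2
+2\left[\lambda-1+(n-1)(f-x)+A\right]W^2\geq0\,.
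\ee

\emph{Scalar type.} Let $S$ be the harmonic and
$c_\ell=\sqrt{(n-1)(\lambda-n)/n}$. Now $X,Y,Z$ denote the coefficients of $S$,
and
\be
w_a=\frac{W}{\sqrt\lambda}\,\hat D_aS\,,\qquad
t_{ab}=\frac{T}{c_\ell\sqrt\lambda}
\Big(\hat D_a\hat D_b+\frac\lambda n\delta_{ab}\Big)S\,.
\ee
Again $T$ is absent for $\ell=1$. Using $X+Y+nZ=0$, we choose the variables
$p=(X,P,W,T)$ with $P=Y-Z$. In these variables the norm is diagonal,
\be
|h|^2=\frac{n+2}{n+1}X^2+\frac n{n+1}P^2+2W^2+T^2\equiv\sum_i\alpha_ip_i^2\,.
\ee
Since $(n+1)(X-Y)=(n+2)X-nP$ and $(n+1)(X-Z)=(n+2)X+P$, the only mixed terms in
$\mathcal P$ are
\be
-\frac{2n(n+2)}{n+1}\Big[\frac{2A}{n+1}+(n-1)x\Big]XP
-8N\sqrt\lambda\,PW-8Nc_\ell\,WT\,.
\ee
The form is therefore
$\int r^ndr\,[f\sum_i\alpha_ip_i'^2+\sum_{ij}V_{ij}p_ip_j]$, with $V_{ij}$
symmetric and $V_{ij}\leq0$ for $i\neq j$. Suppose its Euler--Lagrange equation,
$\Delta_Lh=0$, has a solution $p^0$ whose components are all positive for $r>1$.
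The classical ground-state substitution $p_i=p_i^0g_i$ then turns the form into
\be
\int r^ndr\,\Big[f\sum_i\alpha_i(p_i^0g_i')^2
-\sum_{i<j}V_{ij}\,p^0_ip^0_j\,(g_i-g_j)^2\Big]\geq0\,.
\ee
No decay of $p^0$ is needed, because $p$ has compact support.

To construct $p^0$, let $\mathcal R(r)S$ be the harmonic function that is regular
at the bolt, with $\mathcal R(1)=1$. The equation
$(r^nf\mathcal R')'=\lambda r^{n-2}\mathcal R$ shows that $\mathcal R>0$. On a
Ricci-flat space $\Delta_L$ commutes with taking the Hessian. So
$\nabla_\mu\nabla_\nu(\mathcal RS)$ is static, traceless and annihilated by
$\Delta_L$. With $u=r\mathcal R'/\mathcal R$ and $c=\frac{n+3}{2(n+1)}$, its
components are
\be
p^0=\frac{\mathcal R}{r^2}\left(\frac{n-1}2\,xu\,,\ \
(n+1)\Big[\frac\lambda n-(1-cx)u\Big],\ \
\sqrt\lambda\,N(u-1)\,,\ \ c_\ell\sqrt\lambda\right).
\ee
They are positive provided that
\be\label{barrier}
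1<u<u_+\equiv\frac{\lambda}{n(1-cx)}\,.
\ee
The function $u$ obeys the Riccati equation
\be
rfu'=\lambda-(n-1)u-fu^2\,,\qquad u(1)=\frac\lambda{n-1}\,.
\ee
Both inequalities hold at $r=1$. If $u$ reached $1$, we would have
$rfu'=\lambda-n+x>0$ there, which is impossible at a first contact from above.
For the upper bound we compute
\be
rfu_+'-\lambda+(n-1)u_++fu_+^2=\frac{u_+}{1-cx}
\Big[\Big(\frac\lambda n-1\Big)f+(2c-1)xf+(1-c)(nc-1)x^2\Big].
\ee
This is positive, since $\frac12<c<1$ and $n\geq2$. At a first contact with $u_+$
we would thus have $u_+'>u'$, which is also impossible. This proves
\eqref{barrier} and the Lemma.
\end{proof}

\subsection{Higher Multipoles}\label{se:high}

Let $h$ be a growing mode of \eqref{FP} in one nonspherical harmonic. We show
that $h=0$. Add a flat circle $y\sim y+2\pi/m$. Then $\hat h=h\,e^{imy}$ solves
the linearized vacuum equations on the unwarped string. All the fields below
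belong to the same harmonic and are proportional to $e^{imy}$.

Let $(\Sigma,\gamma_{ij})$ be the slice $t=0$, with derivative $D_i$, Laplacian
$\Delta$ and Ricci tensor $R_{ij}$. The background obeys $D_iD_jN=NR_{ij}$ and
$R^i{}_i=0$. Let $B=S^n\times S^1$ be the horizon section, with indices $A$ and
Laplacian $\Delta_B$. Let $s$ be the proper distance from $B$, so that
$N=\kappa s+O(s^3)$.

\subsubsection*{Gauge at the horizon}

Let $\Theta=2D^A\hat h_{vA}-\Omega\,\hat h^A{}_A$. On the future horizon,
\be\label{Rvv}
0=2\,\delta R_{vv}=(-\Delta_B+n\Omega)\,\hat h_{vv}+(\Omega-\kappa)\,\Theta\,.
\ee
This form of the linearized Raychaudhuri equation is familiar from \cite{BDGL}. A
gauge vector proportional to $e^{\Omega v}$ acts there by
\be
\delta\Theta=-2(-\Delta_B+n\Omega)\,\xi_v\,,\qquad
\delta\hat h_{vA}=\Omega\,\xi_A+D_A\xi_v\,.
\ee
The operator $-\Delta_B+n\Omega$ is invertible because $\re\Omega>0$. A regular
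gauge vector supported near the horizon can therefore set
$\Theta=\hat h_{vA}=0$ on it. Then $\hat h^A{}_A=0$ there, and \eqref{Rvv} gives
$\hat h_{vv}=0$. This is a version of the horizon gauge of \cite{HW}.

The static orthonormal frame contains $\partial_v/N$ and
$\partial_v/N+N\partial_r$. In this gauge, each frame component of $\hat h$ on
$\Sigma$ is therefore $s^{\Omega/\kappa}$ times a smooth function of $s$, and
$\hat h^A{}_A$ has an extra factor $s^2$. Put
$\epsilon=\min(1,\re\Omega/\kappa)>0$. The perturbations $q_{ij}$, $\delta N$ and
$b_i$ of the spatial metric, lapse and shift obey
\be\label{falloff}
q_{ij}=O(s^\epsilon)\,,\qquad \delta N,\,b_i=O(s^{1+\epsilon})\,,\qquad
\partial_sq^A{}_A\to0\,.
\ee
Each $s$-derivative costs at most one power of $s$.

\subsubsection*{Energy identity}

The perturbed extrinsic curvature is
$k_{ij}=(\Omega q_{ij}-2D_{(i}b_{j)})/2N=O(s^{\epsilon-1})$. Put
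$\pi_{ij}=k_{ij}-\gamma_{ij}\tr k$. From the same data we form the
\emph{static} tensor
\be
\sh=2N\delta N\,d\tau^2+q_{ij}\,dx^idx^j
\ee
on the Euclidean string $\mathcal X$, whose metric is $N^2d\tau^2+\gamma$. In ADM
form, the linearized Einstein equations for $\hat h$ are
\be\label{ADM}
\delta G_{\tau\tau}[\sh]=0\,,\qquad D^i\pi_{ij}=0\,,\qquad
\delta G_{ij}[\sh]=-\frac\Omega N\,\pi_{ij}\,.
\ee
The first is the Hamiltonian constraint
$D^iD^jq_{ij}-\Delta\tr q-R^{ij}q_{ij}=0$.

Define
$\cU(\sh_1,\sh_2)=2\int_\Sigma N\,\bar\sh_1^{MN}\delta G_{MN}[\sh_2]$. For tensors
with frame components $O(s^\epsilon)$, integration by parts leaves boundary terms
$O(s^{2\epsilon})$, which vanish. Such tensors lie in $H^1(\mathcal X)$. On them
$\cU$ is Hermitian, and
\be\label{U}
\cU(\sh)\equiv\cU(\sh,\sh)=\int_\Sigma N\Big(|\nabla\sh|^2
-2R^{MPNQ}\bar\sh_{MN}\sh_{PQ}-\tfrac12|\nabla\tr\sh|^2-2|C|^2\Big),
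\ee
where $C_N=\nabla^M\sh_{MN}-\frac12\nabla_N\tr\sh$. The right side is continuous
on $H^1(\mathcal X)$. By density, it is invariant under gauge transformations
generated by vectors in $H^2(\mathcal X)$.

Contract the last equation of \eqref{ADM} with $2N\bar q^{ij}$ and use
$\bar\Omega\bar q_{ij}=2N\bar k_{ij}+2D_{(i}\bar b_{j)}$. The shift drops out by
the momentum constraint, with a boundary term $O(s^{2\epsilon})$. We obtain
$\bar\Omega\,\cU(\sh)+4\Omega\,\cK=0$, where
$\cK=\int_\Sigma N\bar k^{ij}\pi_{ij}$ is real. The real part of this relation
gives
\be\label{virial}
\cU(\sh)+4\cK=0\,.
\ee

\subsubsection*{Kinetic energy}

Positivity of $\cK$ is due to \cite{PW}. We give a proof for the falloff
\eqref{falloff}. Solve $\Delta\omega=\tr k$, with $\omega=0$ on $B$ and decay at
infinity. In a fixed harmonic this is an ODE in $s$, regular at $s=0$, with a
source that is integrable there. It is solvable because $-\Delta\geq m^2$.

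The tensor $l_{ij}=D_iD_j\omega-R_{ij}\omega=O(s^{\epsilon-1})$ has
$\tr l=\tr k$. It obeys the momentum constraint $D^il_{ij}=D_j\tr l$. Moreover
$Nl_{ij}=D_{(i}\Upsilon_{j)}$ with
$\Upsilon_i=ND_i\omega-\omega D_iN=O(s)$. Integrating by parts, $l$ is orthogonal
to $k$ and to itself in the Hermitian form that defines $\cK$. Since $k-l$ is
traceless,
\be\label{Kpos}
\cK=\int_\Sigma N\,|k_{ij}-l_{ij}|^2\geq0\,.
\ee

\subsubsection*{Potential energy}

The negative terms in \eqref{U} come from the conformal mode. We remove that mode
by changing the lapse. To keep the result regular at the bolt we must also
displace the horizon, and we will see that the displacement can only lower $\cU$.

As above, we can solve the Neumann problem
\be
2\Delta\eta=N\,\delta R[\sh]=O(s^{\epsilon-1})\,,\qquad \partial_s\eta|_B=0\,,
\ee
with decay at infinity. Here $\delta R$ is the linearized scalar curvature of
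$\mathcal X$. Write $\eta=-\kappa\xi_0+O(s^{1+\epsilon})$, which defines a
function $\xi_0$ on $B$. Let $\xi$ be a vector field of bounded support that
equals $\xi_0\partial_s-s\,(D^A\xi_0)\partial_A$ near $B$. Define
\be
\mathsf d=2N\big(\eta+\xi^iD_iN\big)d\tau^2+2D_{(i}\xi_{j)}\,dx^idx^j\,.
\ee
The two terms in the lapse cancel on $B$, so the frame components of $\mathsf d$
are $O(s^\epsilon)$. Also
\be\label{dA}
\partial_s\mathsf d^A{}_A\big|_B=2(-\Delta_B+n\kappa)\,\xi_0\,.
\ee
For $s>0$, $\mathsf d$ is a gauge transformation plus a change $\eta$ of the
lapse. Hence $\delta G_{\tau\tau}[\mathsf d]=0$ and
\be
N\,\delta G_{ij}[\mathsf d]=-\big(D_iD_j\eta-\gamma_{ij}\Delta\eta-R_{ij}\eta\big)\,,
\qquad N\,\delta R[\mathsf d]=-2\Delta\eta\,.
\ee
The operator in parentheses is the formal adjoint of the Hamiltonian constraint.
Let $\mathsf a$ be $\sh$ or $\mathsf d$. Both satisfy that constraint and vanish
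on $B$, so Green's formula leaves a single term,
\be
\cU(\mathsf a,\mathsf d)=2\int_B\eta\;\partial_s\bar{\mathsf a}^A{}_A\,.
\ee
This vanishes for $\mathsf a=\sh$ by \eqref{falloff}. Using \eqref{dA}, the tensor
$\sh_1=\sh+\mathsf d$ therefore satisfies
\be\label{lower}
\cU(\sh)=\cU(\sh_1)+4\kappa\int_B\big(|D_A\xi_0|^2+n\kappa|\xi_0|^2\big)
\ \geq\ \cU(\sh_1)\,.
\ee

By construction $\sh_1\in H^1(\mathcal X)$, and $\delta R[\sh_1]=0$ for $s>0$. An
$H^{-1}$ distribution supported in codimension two vanishes, so
$\delta R[\sh_1]=0$ on all of $\mathcal X$.

The manifold $\mathcal X$ is complete with bounded geometry, and
$-\nabla^2\geq m^2$ on fields proportional to $e^{imy}$. So there is a unique
$\zeta\in H^2(\mathcal X)$ with $\nabla^2\zeta_M=-C_M[\sh_1]$. By uniqueness it is
static and lies in the same harmonic. The tensor
$\sh_2=\sh_1+2\nabla_{(M}\zeta_{N)}$ has $C=0$. Then
$0=\delta R[\sh_2]=-\frac12\nabla^2\tr\sh_2$, which forces $\tr\sh_2=0$. Both
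negative terms in \eqref{U} have now disappeared.

The components of $\sh_2$ with a $y$ index do not couple to the curvature, and
the Lemma applies to the others. The $y$-derivatives contribute $m^2|\sh_2|^2$.
Therefore
\be\label{Upos}
\cU(\sh)\geq\cU(\sh_1)=\cU(\sh_2)\geq m^2\int_\Sigma N\,|\sh_2|^2\,.
\ee

\subsubsection*{End of the proof}

Equations \eqref{virial}, \eqref{Kpos} and \eqref{Upos} give $\sh_2=0$. Every
step above changed the spatial metric only by a spatial Lie derivative. So the
spatial part of the original tensor $h\,e^{imy}$ equals $2D_{(i}V_{j)}$ for some
vector $V_i\propto e^{imy}$. Its $yy$ and $iy$ components vanish, which gives
first $V_y=0$ and then $V_i=0$. Thus $h_{ij}=0$. Tracelessness now gives
$h_{tt}=0$, and transversality gives $\Omega h_{ti}=0$. This completes the proof
of Theorem~\ref{th:GL}.\qed

\section{Fluctuations of the Warped Spacetime}\label{se:fluct}

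\subsection{Equations of Motion and Gauge Fixing}

Since $\phi'\neq0$, a shift of $z$ sets $\delta\phi=0$. The general perturbation
is then
\be
ds^2=a^2\left[(1+2\Phi)dz^2+2B_\mu dx^\mu dz
+(g_{\mu\nu}+h_{\mu\nu})dx^\mu dx^\nu\right],
\ee
with each brane displaced to $z_b+\zeta(x)$. The quantities $\Phi$, $\zeta$ and
\be
e_{\mu\nu}=\tfrac12h'_{\mu\nu}-\nabla_{(\mu}B_{\nu)}
\ee
are invariant under the remaining gauge freedom. The slices of constant $z$ have
extrinsic curvature $(\cH\delta^\mu_\nu+e^\mu{}_\nu)/[a(1+\Phi)]$. Let
$e=e^\mu{}_\mu$ and $\Box=\nabla^\mu\nabla_\mu$. The dilaton equation and the
normal and mixed Einstein equations linearize to
\begin{align}
&e=\Phi'+2\left[\phi''/\phi'+(d-1)\cH\right]\Phi\,,\label{S1}\\
&e'+\cH e-d\,\cH\Phi'+\Box\Phi=2(d\,\cH^2-\phi'^2)\Phi\,,\label{S2}\\
&\nabla^\mu e_{\mu\nu}-\nabla_\nu e+(d-1)\cH\nabla_\nu\Phi=0\,.\label{Cod}
\end{align}
The junction conditions \eqref{junction} become
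\be\label{BC}
e_{\mu\nu}-\cH\Phi\,g_{\mu\nu}=\nabla_\mu\nabla_\nu\zeta\,,\qquad
\Phi=\varepsilon\,a\,U_{\phi\phi}\,\zeta\,.
\ee

We introduce
\be
F=a^{d-2}\phi'^2\,\Phi\,,\qquad w=\frac{a^{3-d}}{\phi'^2}\,,\qquad
\Psi_{\mu\nu}=a^{\frac{d-1}2}e_{\mu\nu}\,,
\ee
and, using \eqref{bg}, the potential
\be\label{V}
\cV=\frac{(d-1)^2}4\cH^2-\frac{d-1}2\cH'
=\frac{(d-1)(d-3)}4\cH^2+\frac{d-1}2\phi'^2>0\,.
\ee

At open ends we impose the standard finite-energy (Friedrichs) conditions. Let
$\mathcal Q_S$ and $\mathcal Q_T$ be the completions of the smooth functions on
$I$ that vanish near the open ends, in the squared norms
\be
\int_Idz\,w\left(|F'|^2+(1+\phi'^2)|F|^2\right),\qquad
\int_Idz\left(|\Psi'|^2+(1+\cV)|\Psi|^2\right).
\ee
A \emph{growing mode of the warped string} is a smooth solution whose fields obey
the conditions of section~\ref{se:modes} at each $z$. In addition, $F$ must obey
them as a $\mathcal Q_S$-valued field. If $F=0$, $\Psi_{\mu\nu}$ must obey them as
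a $\mathcal Q_T$-valued field.

\subsection{Dilaton and Brane Fluctuations}

Equation \eqref{S1} says that $a(e-d\,\cH\Phi)=wF'$. Then \eqref{S2} becomes
\be\label{radion}
(wF')'+w\,\Box F=(d-2)\,\phi'^2\,wF\,.
\ee
This is the radion equation of \cite{CGK,FMQ}, now on the black hole. On a brane,
\eqref{BC} gives $wF'=a\Box\zeta$ and $wF=\varepsilon a^2U_{\phi\phi}\zeta$.

For a scalar growing mode $u$, define at $t=0$, with measure $r^ndr\,d\Omega_n$,
\be
\mathcal B[u]=-\int\bar u\,\Box u
=\int\Big(\frac{\Omega^2}f|u|^2+f|\partial_ru|^2+\frac{|\hat Du|^2}{r^2}\Big)\,.
\ee
There is no boundary term, since $u=O(e^{r_*\re\Omega})$ at the horizon. We have
$\re(\bar\Omega\,\mathcal B[u])>0$ unless $u=0$. Multiplying \eqref{radion} by
$\bar F$ and integrating gives
\be
\int_Idz\,w\left(\mathcal B[F]+\|F'\|^2+(d-2)\phi'^2\|F\|^2\right)
+\sum_{\rm branes}\frac{a^3U_{\phi\phi}}w\,\mathcal B[\zeta]=0\,.
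\ee
Multiply by $\bar\Omega$ and take the real part. By \eqref{Upp} every term is
nonnegative, so $F=0$. Then $\Box\zeta=0$, so $\zeta=0$. Every growing mode thus
has
\be\label{noscalar}
\Phi=e=\zeta=0\,.
\ee

\subsection{Graviton Fluctuations}

By \eqref{noscalar}, \eqref{Cod} and \eqref{BC}, $e_{\mu\nu}$ is transverse and
traceless and vanishes on the branes. The remaining Einstein equation is
\be\label{tensor}
e'_{\mu\nu}+(d-1)\cH\,e_{\mu\nu}=\delta R_{\mu\nu}[h]\,,
\ee
where $\delta R_{\mu\nu}$ is the $d$-dimensional linearized Ricci tensor. We
differentiate in $z$ and use
$\delta R_{\mu\nu}[h']=2\,\delta R_{\mu\nu}[e]=\Delta_Le_{\mu\nu}$. The result is
\be\label{KK}
(\Delta_L+\mathcal L)\Psi_{\mu\nu}=0\,,\qquad
\mathcal L=-\Big(\partial_z-\frac{d-1}2\cH\Big)\Big(\partial_z+\frac{d-1}2\cH\Big)
=-\partial_z^2+\cV\,.
\ee
The operator $\mathcal L$ is self-adjoint on $L^2(I)$, with Dirichlet conditions
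on the branes and Friedrichs conditions at open ends. It is the supersymmetric
partner of the usual factorized graviton operator \cite{DFGK}, and its spectrum
gives the squared masses of the massive gravitons. Since $\cV>0$, it has no zero
mode. We define the mass gap by
\be
m_g^2=\inf\operatorname{spec}\mathcal L\geq0\,.
\ee

For AdS with one brane ($\nu=0$) we use instead the Gaussian normal gauge
$\Phi=\zeta=0$, and impose normalizability in that gauge. Equation \eqref{S2}
gives $(ae)'=0$, and the first condition in \eqref{BC} then gives $e=0$. So
\eqref{noscalar}--\eqref{KK} hold again. The dilaton decouples as a massless
field with $n^M\partial_M\delta\phi=-U_{\phi\phi}\delta\phi$ on the brane. The
argument with $\mathcal B$ shows that it has no growing mode.

\section{Stability of the Warped Black String}\label{se:res}

\subsection{Results}

We use one external stability result. In every dimension $d\geq4$, each growing
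mode of the linearized vacuum equations on the Schwarzschild black hole is pure
gauge \cite{KI}.

\begin{theorem}\label{th:main}
Consider any background of section~\ref{se:bg}, in any dimension $D\geq5$. If
$m_gr_h\geq\kGL$, every growing mode of the warped string is pure gauge. If
$m_gr_h<\kGL$, the string has a normalizable, exponentially growing perturbation
that is not pure gauge.
\end{theorem}

\begin{proof}
Let $m_gr_h\geq\kGL$ and take a growing mode. It obeys \eqref{noscalar} and
\eqref{KK}. Decompose $\Psi_{\mu\nu}$ in the spectral representation of
$\mathcal L$. By Fubini's theorem and Sobolev embedding, almost every component
is a growing mode of \eqref{FP} with $m\geq m_g$. It vanishes by
Theorem~\ref{th:GL}, so $e_{\mu\nu}=0$. A gauge transformation tangent to the
slices, with parameter $-\int_{z_0}^zB_\mu\,dz$, now removes $B_\mu$ and makes
$h_{\mu\nu}$ equal to its value at $z_0$. By \eqref{tensor}, this is a growing
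vacuum mode of the black hole. It is therefore pure gauge.

Let $m_gr_h<\kGL$. Since $\mathcal L$ has no zero mode, its spectral projection
onto $0<m<\kGL/r_h$ is nonzero. For such $m$, let $H^m_{\mu\nu}$ be the lowest
mode of \eqref{master}, and let $\psi_m$ be a (generalized) eigenfunction of
$\mathcal L$. Set $\Phi=B_\mu=\zeta=0$ and
\be
h_{\mu\nu}=a^{1-d}\big(a^{\frac{d-1}2}\psi_m\big)'\,H^m_{\mu\nu}\,.
\ee
This solves \eqref{S1}--\eqref{BC} and \eqref{tensor}. The gauge invariant
$\Psi_{\mu\nu}=-\frac12m^2\psi_mH^m_{\mu\nu}$ is nonzero. If $m^2$ is an
eigenvalue, we have a growing mode. In the continuum, we superpose these
solutions over a compact set of masses of positive spectral measure. The rate
$\Omega(m)$ is continuous and positive on that set, so the packet grows
exponentially.
\end{proof}

Stable strings thus exist exactly when $m_g>0$. This can be read off from the
warp factor.

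\begin{corollary}
Sufficiently large black strings are stable if and only if
\be\label{crit}
\liminf|a'/a|>0\quad\text{at every end of $I$ that lies at $z=\pm\infty$.}
\ee
Otherwise strings of every radius are unstable. In all cases, the string is
stable if
\be\label{explicit}
r_h^2\Big(\frac{\pi^2}{L^2}+\inf_I\cV\Big)\geq\kGL^2\,,
\ee
and in particular if the left side is at least $D-4$.
\end{corollary}

\begin{proof}
The Dirichlet Poincar\'e inequality gives $m_g^2\geq\pi^2/L^2+\inf\cV$. This
proves \eqref{explicit} and settles the case $L<\infty$.

Let $L=\infty$ and assume \eqref{crit}. By \eqref{V}, $\cV$ is bounded below by a
positive constant outside a bounded interval. The form
$\int(|\psi'|^2+\cV|\psi|^2)$ therefore controls $\int|\psi|^2$ outside that
interval. By the Poincar\'e inequality it does so inside as well. Hence $m_g>0$.

If \eqref{crit} fails, then $\delta_j=|\cH(z_j)|\to0$ along a sequence with
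$|z_j|\to\infty$. By \eqref{bg}, $\cH$ has at most one zero, and away from it
$(1/\cH)'\geq-1$. Hence $|\cH|\leq2\delta_j$ within a distance $1/(2\delta_j)$ of
$z_j$, as long as we stay in $I$ and $\cH$ keeps its sign. This holds to the
right of $z_j$ if $\cH>0$, and to the left if $\cH<0$. So $\cH$ is arbitrarily
small on arbitrarily long intervals. By \eqref{KK}, the form of $\mathcal L$ is
$\int|\psi'+\frac{d-1}2\cH\psi|^2$. Test functions spread over those intervals
then give $m_g=0$.
\end{proof}

For the $\cM_\nu$ family with $\nu\neq1$, equation \eqref{V} gives
\be
\cV=\frac{\mu^2-\frac14}{z^2}\,,\qquad \mu=\frac{d-2+\nu^2}{2|1-\nu^2|}\,.
\ee
On $(0,z_b]$ the eigenfunctions are $\sqrt z\,J_\mu(mz)$, so $m_g=j_\mu/z_b$ with
$j_\mu$ the first positive zero of $J_\mu$. For $\nu=1$, $\cV$ is the constant
$(d-1)^2\cH^2/4$. Table~\ref{tab} collects the outcome. For $d=4$ these are the
thresholds proposed in \cite{FMQY}, which are thereby proved for all modes.

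\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\nu<1$ & $\nu=1$ & $\nu>1$\\ \hline
$\cM_\nu^-$ & none & $r_h\geq2\kGL/[(d-1)|\cH|]$ & $r_h\geq\kGL z_b/j_\mu$\\ \hline
$\cM_\nu^+$ & $r_h\geq\kGL z_b/j_\mu$ & $r_h\geq2\kGL/[(d-1)|\cH|]$ & none\\ \hline
\end{tabular}
\caption{The stable radii in $\cM_\nu^\pm$, for every $d\geq4$.}\label{tab}
\end{table}

\subsection{Discussion}

In \cite{FMQY}, stability went together with a timelike boundary, and the linear
dilaton appeared as an exception. Criterion \eqref{crit} explains both. A
timelike boundary lies at finite $z$, where no condition is needed. At infinite
$z$ the warp factor must vary at least exponentially, and the linear dilaton is
the borderline case. The role of this rate for the mass gap is known from the
asymptotic classification of holographic models \cite{GKN}. The Corollary assumes
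no asymptotic form.

For finite $L$, an unwarped interval has threshold $r_h=\kGL L/\pi$. Equation
\eqref{explicit} shows that, at fixed conformal length, warping can only lower
the critical radius. The reason is the null energy condition $\cH'\leq\cH^2$,
which makes $\cV$ positive; see \cite{DLT} for related bounds on Kaluza--Klein
masses. The constant $\kGL/\pi$ is optimal, since weakly warped two-brane
backgrounds approach it.

Theorem~\ref{th:GL} does not involve the dilaton. It applies equally to the
massive Kaluza--Klein modes of the ordinary black string, and to the massive
spin-2 field on Schwarzschild in bigravity and quadratic gravity \cite{BCP,GRR}.

\section{Conclusion}\label{se:con}

Is the GL mode the only obstacle to the stability of a warped black string? At
the level of linear modes we have proved that it is, in any dimension and for any
bulk potential, given a monotonic dilaton and stabilizing branes. The critical
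radius is exactly $\kGL/m_g$, and it is finite exactly when \eqref{crit} holds.

We have not proved uniform boundedness, decay or nonlinear stability. The
positivity of the energy in \eqref{Kpos} and \eqref{Upos} is a natural starting
point for those questions.

\end{document}
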